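\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath}
\def\H{{\mathcal H}}
\def\M{{\mathcal M}}
\def\NN{{\mathcal N}}
\def\E{{\mathcal E}}
\def\A{{\mathbb A}}
\def\V{{\mathbb V}}
\def\R{\mathbb{R}}
\def\D{{\mathfrak D}}
\def\m{{\mathfrak m}}
\def\q{{\mathfrak q}}
\def\Re{\mathfrak{Re\,}}
\def\eps{\varepsilon}
\def\e{{\rm e}}
\def\d{{\rm d}}
\def\ii{{\rm i}}
\def\l{\langle}
\def\r{\rangle}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\rot}{rot}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem*{remark}{Remark}
\numberwithin{equation}{section}

\title[Mindlin--Timoshenko plates with fading memory]
{Mindlin--Timoshenko plates with fading memory:\\ stability and convexity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Exponential stability is characterized for a Mindlin--Timoshenko plate damped only by a
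fading memory in the bending moment. The two conditions known for the beam, on the kernel
and on the wave speeds, must be supplemented by a third: the outer edge cannot be both free
and strictly convex. For a free edge of positive curvature and equal speeds, the exact decay
rate is $t^{-3/2}$.
\end{abstract}

\maketitle

\section{Introduction}

\noindent
Let $\Omega\subset\R^2$ be a bounded connected open set with $C^\infty$ boundary $\Gamma$.
We study the Mindlin--Timoshenko plate (see \cite{LAG}) with a viscoelastic bending moment,
\begin{equation}
\label{PLATE}
\begin{cases}
\rho_1\varphi_{tt}-\kappa\dv(\nabla\varphi+\psi)=0,\\
\rho_2\psi_{tt}-\dv{\mathsf M}+\kappa(\nabla\varphi+\psi)=0,\\
\displaystyle{\mathsf M}=bM(\psi)-\int_0^\infty\mu(s)M(\psi(t-s))\,\d s.
\end{cases}
\end{equation}
Here $\varphi$ is the deflection, $\psi=(\psi_1,\psi_2)$ the rotation, and
$$M(\psi)=(1-\nu)e(\psi)+\nu(\dv\psi)I,\qquad e(\psi)=\tfrac12(\nabla\psi+\nabla\psi^\top).$$
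The constants $\rho_1,\rho_2,\kappa,b$ are positive and $\nu\in(0,\frac12)$ is the Poisson ratio.
The kernel $\mu:[0,\infty)\to[0,\infty)$ is absolutely continuous and nonincreasing, with total
mass $m\in(0,b)$, and we put $a=b-m$.

The components of $\Gamma$ are called \emph{edges}. Each edge carries one of the four classical
conditions, where $n$ and $\tau$ are the outer normal and the tangent:
\begin{itemize}
\item[(C)] clamped: $\varphi=0$, $\psi=0$;
\item[(H)] hard simply supported: $\varphi=0$, $\psi\cdot\tau=0$, ${\mathsf M}n\cdot n=0$;
\item[(S)] soft simply supported: $\varphi=0$, ${\mathsf M}n=0$;
\item[(F)] free: $(\nabla\varphi+\psi)\cdot n=0$, ${\mathsf M}n=0$.
\end{itemize}
The outer edge $\Gamma_0$ is \emph{strictly convex} if it bounds a convex set and contains no
segment. Denoting by $k$ the curvature, we assume that
\begin{equation}
\label{ZERO}
\{x\in\Gamma_0:k(x)=0\}\quad\text{either has zero length or contains an arc}.
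\end{equation}
This holds, for instance, whenever the set has countably many components.

Once the finitely many modes without bending strain are removed, \eqref{PLATE} generates a
contraction semigroup $S(t)=\e^{t\A}$ on a history space $\H$. For the beam with equal wave
speeds, Conti, Dell'Oro and Pata \cite{CDP} proved that exponential stability is equivalent to
condition \eqref{NEC} below, which originates in \cite{CP}. The role of the speeds goes back to
\cite{AMM,MRFS,SOU}. Our purpose is to settle the corresponding question for the plate, where
the answer turns out to depend on the shape.

\begin{theorem}
\label{MAIN}
Exponential stability of $S(t)$ holds exactly when the following three conditions are met.
\begin{itemize}
\item[(i)] For some $C\geq1$ and $\delta>0$,
\begin{equation}
\label{NEC}
\mu(t+s)\leq C\e^{-\delta t}\mu(s),\qquad t\geq0,\ s>0.
\end{equation}
\item[(ii)] The wave speeds are equal:
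\begin{equation}
\label{EQ}
\frac{\rho_1}{\kappa}=\frac{\rho_2}{b}.
\end{equation}
\item[(iii)] The outer edge $\Gamma_0$ is not both free and strictly convex.
\end{itemize}
\end{theorem}

Thus a disc with a free rim is never exponentially stable, and clamping it along the boundary of
a hole does not help. Under (i) and (ii), it becomes exponentially stable as soon as an
arbitrarily short piece of the rim is made straight. The second result measures the decay when
(ii) or (iii) fails.

\begin{theorem}
\label{RATE}
Assume \eqref{NEC}. Then $\A$ is invertible, and the following holds as $t\to\infty$.
\begin{itemize}
\item[(a)] Under \eqref{EQ}, $\|S(t)\A^{-1}\|=O(t^{-3/2})$. If moreover $\Gamma_0$ is free and
has positive curvature, then $\|S(t)\A^{-1}\|\asymp t^{-3/2}$.
\item[(b)] If \eqref{EQ} fails, $\|S(t)\A^{-1}\|=O(t^{-1/2})$. If moreover every edge is of type
{\rm(C)} or {\rm(H)}, then $\|S(t)\A^{-1}\|\asymp t^{-1/2}$.
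\end{itemize}
\end{theorem}

The mechanism is the following. Under \eqref{EQ}, the deflection loses energy by resonating with
the damped longitudinal wave $\dv\psi$. On a free edge the former obeys a Neumann condition,
while the latter, at grazing incidence, behaves as if it obeyed a Dirichlet condition. Along an
edge of positive curvature, the two families of whispering gallery waves at frequency $\lambda$
are therefore detuned by about $\lambda^{1/3}$, and the resonance is lost. Earlier work on
plates \cite{BCH,CAS,FS,TEB} is compared with ours in Sections \ref{Nec} and \ref{Suf}.

\begin{remark}
Assumption \eqref{ZERO} is used only for the necessity of (iii). The one smooth configuration
that we leave undecided is a free convex outer edge whose curvature vanishes on a nowhere dense
set of positive length. We do not claim that the rates of Theorem \ref{RATE} are optimal outside
the cases stated there.
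\end{remark}

\section{Functional Setting and Notation}

\noindent
All spaces are complex. We write $\l\cdot,\cdot\r$ and $\|\cdot\|$ for the product and norm of
$L^2(\Omega)$, and $\|\cdot\|_{\Gamma'}$ for the $L^2$-norm on $\Gamma'\subset\Gamma$. The letter
$c$ denotes positive constants independent of the frequency. Indices of sequences are usually
omitted, and subsequences are not relabeled. We set
$$(\psi,\zeta)_*=\int_\Omega M(\psi):\overline{e(\zeta)}\,\d x,\qquad|\psi|_*^2=(\psi,\psi)_*,$$
so that Korn's inequality reads $\|\psi\|_{H^1}\leq c(|\psi|_*+\|\psi\|)$.

Let $\V$ be the space of $H^1$ pairs $U=(\varphi,\psi)$ satisfying those edge conditions which
involve no derivatives. For $Z=(v,\zeta)$, put
$$\l U,Z\r_H=\rho_1\l\varphi,v\r+\rho_2\l\psi,\zeta\r,\qquad
\q(U,Z)=\kappa\l\nabla\varphi+\psi,\nabla v+\zeta\r+b(\psi,\zeta)_*.$$
Let $\NN$ be the span of the pairs in $\V$ such that $e(\psi)=0$ and either
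$\nabla\varphi+\psi=0$, or $\varphi=0$ and $\psi\cdot n=0$ on the free edges. These pairs are
eigenvectors of $\q$, with eigenvalue $0$ or $\kappa/\rho_2$, and the memory does not act on them.
The space $\NN$ has finite dimension, and is trivial if some edge is clamped. We call $H$ its
orthogonal complement in $L^2$ with respect to $\l\cdot,\cdot\r_H$.

Let $X$ be the space of second components of $\V$, modulo those with $e(\psi)=0$, normed by
$|\cdot|_*$. On $\M=L^2_\mu(\R^+;X)$, the right translations $\Sigma(t)$ are generated by
$$T\eta=-\eta',\qquad\D(T)=\{\eta\in\M:\eta'\in\M,\ \eta(0)=0\}.$$
We work in $\H=(\V\cap H)\times H\times\M$, with
$$\|(U,\tilde U,\eta)\|_\H^2=\kappa\|\nabla\varphi+\psi\|^2+a|\psi|_*^2+\|\tilde U\|_H^2+\|\eta\|_\M^2.$$
On $\V\cap H$, the sum of the first two terms is equivalent to $\|U\|_{H^1}^2$.

Each edge is parametrized by the arc length $\sigma$, with $\tau=(-n_2,n_1)$ and
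$\partial_\sigma n=k\tau$. Thus $k>0$ for a disc, and $\int k\,\d\sigma=-2\pi$ on every inner edge.
If $y$ is the distance from $\Gamma$, then $(\sigma,y)$ are coordinates for $y\leq2y_0$, with
$y_0>0$ small, and
\begin{equation}
\label{LAP}
\Delta=\partial_y^2-kJ^{-1}\partial_y+J^{-1}\partial_\sigma J^{-1}\partial_\sigma,\qquad J=1-ky.
\end{equation}
The \emph{collar} is the set $\{y\leq y_0\}$. We fix a smooth $\chi:\R\to[0,1]$, equal to $1$ on
$(-\infty,\frac12]$ and to $0$ near $[1,\infty)$, and write $\chi_\ell=\chi(y/\ell)$ and
$\chi_0=\chi(y/y_0)$.

We shall use three known results, taken from \cite[Theorem 3.3]{CP}, \cite{PRU} and
\cite[Theorem 2.4]{BT} respectively.

\begin{theorem}
\label{KNOWN}
Condition \eqref{NEC} is equivalent to the exponential stability of $\Sigma(t)$. Next, let $\A$
generate a contraction semigroup $S(t)$ on a Hilbert space and have no imaginary spectrum, and
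put $R(\lambda)=\|(\ii\lambda-\A)^{-1}\|$. Then $S(t)$ is exponentially stable if and only if $R$
is bounded on $\R$. If $R(\lambda)=O(|\lambda|^\alpha)$ at infinity, with $\alpha>0$, then
$\|S(t)\A^{-1}\|=O(t^{-1/\alpha})$.
\end{theorem}

\section{The Contraction Semigroup}

\noindent
In terms of the Dafermos variable $\eta^t(s)=\psi(t)-\psi(t-s)$ (see \cite{DAF}), problem
\eqref{PLATE} becomes $z_t=\A z$, where
$$\A(U,\tilde U,\eta)=(\tilde U,-G,T\eta+\tilde\psi),\qquad\tilde U=(\tilde\varphi,\tilde\psi).$$
The domain $\D(\A)$ consists of the vectors of $\H$ with $\tilde U\in\V$ and $\eta\in\D(T)$ for which some
$G\in H$ satisfies
\begin{equation}
\label{GEN}
\l G,Z\r_H=\q(U,Z)+(\Psi,\zeta)_*,\qquad\Psi=\int_0^\infty\mu(s)(\eta(s)-\psi)\,\d s,
\end{equation}
for all $Z=(v,\zeta)\in\V$. Both sides vanish when $Z\in\NN$. As for the beam \cite{CDP,MRFS},
\begin{equation}
\label{DISS}
\Re\l\A z,z\r_\H=\frac12\int_0^\infty\mu'(s)|\eta(s)|_*^2\,\d s\leq0.
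\end{equation}
Eliminating $\tilde U$ and $\eta$ from $z-\A z=F$ leaves a coercive problem on $\V\cap H$, with
bending stiffness $a+\int\mu(s)(1-\e^{-s})\,\d s$. Hence $\A$ generates a contraction semigroup
by the Lumer--Phillips theorem. Integration along characteristics gives
\begin{equation}
\label{REP}
\eta^t(s)=\eta^0(s-t)+\psi(t)-\psi(0),\qquad s>t.
\end{equation}

Consider now, for $\lambda\in\R$, the equation
\begin{equation}
\label{RES}
(\ii\lambda-\A)z=F=(F_1,F_2,F_3),\qquad\Lambda^2:=\|F\|_\H(\|F\|_\H+\|z\|_\H).
\end{equation}
Its first two components say that $\tilde U=\ii\lambda U-F_1$ and
\begin{equation}
\label{WEAK}
\q(U,Z)+(\Psi,\zeta)_*-\lambda^2\l U,Z\r_H=\l F_2+\ii\lambda F_1,Z\r_H,\qquad Z\in\V.
\end{equation}
The next lemma is a quantitative form of an argument of \cite{CDP,FLAT}.

\begin{lemma}
\label{memory}
Assume \eqref{NEC}. For $|\lambda|$ bounded away from zero,
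$$|\psi|_*+\|\eta\|_\M+|\lambda||\Psi|_*\leq c\Lambda.$$
For $\lambda=0$, we have $\|\eta\|_\M\leq c\|F\|_\H$.
\end{lemma}

\begin{proof}
Let $\xi$ be $F_3$ minus the second component of $F_1$. Then
$\eta'+\ii\lambda(\eta-\psi)=\xi$, so that
\begin{equation}
\label{ETA}
\eta(s)=(1-\e^{-\ii\lambda s})\psi+\int_0^s\e^{-\ii\lambda(s-t)}\xi(t)\,\d t.
\end{equation}
Since $\sqrt{\mu(s)}\leq\sqrt C\,\e^{-\delta(s-t)/2}\sqrt{\mu(t)}$, Young's inequality bounds the
$\M$-norm of the integral by $c\|F\|_\H$. This settles the case $\lambda=0$. With
$\mu_0=\min\{\mu,-\mu'\}$, it also follows from \eqref{DISS} that
$$|\psi|_*^2\int_0^\infty\mu_0(s)|1-\e^{-\ii\lambda s}|^2\,\d s\leq c\Lambda^2.$$
The weight $\mu_0$ is positive on a set of positive measure. So the last integral is continuous
and positive for $\lambda\neq0$, and has a positive limit at infinity. This bounds $\psi$, and
then $\eta$. Finally, an integration by parts gives
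$\ii\lambda\Psi=\int\mu'\eta\,\d s+\int\mu\xi\,\d s$, which is $O(\Lambda)$ by \eqref{DISS} and
$\int|\mu'|=\mu(0)$.
\end{proof}

\begin{lemma}
\label{axis}
Under \eqref{NEC}, the operator $\A$ has no imaginary spectrum.
\end{lemma}

\begin{proof}
An imaginary spectral point $\ii\lambda$ lies on the boundary of the spectrum, so there are unit
vectors $z$ with $F\to0$ in \eqref{RES}. Then $\eta\to0$, and \eqref{WEAK} with $Z=U$ yields
$2\lambda^2\|U\|_H^2\to1$. Hence $\lambda\neq0$ and $|\psi|_*\to0$. By compactness, $U$ has a
nonzero weak limit $(\varphi,\psi)\in\V\cap H$ with $e(\psi)=0$. Passing to the limit in
\eqref{WEAK},
$$\kappa(\nabla\varphi+\psi)=\rho_2\lambda^2\psi,\qquad
\rho_2\l\psi,\nabla v\r=\rho_1\l\varphi,v\r\quad\text{for }(v,0)\in\V.$$
As $\dv\psi=0$, we get $\varphi=0$, and $\psi\cdot n=0$ on the free edges. The limit thus belongs
to $\NN\cap H=\{0\}$, a contradiction.
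\end{proof}

Since $\A$ has real coefficients, the function $R$ of Theorem \ref{KNOWN} is even. It remains to
study it as $\lambda\to+\infty$.

\section{High Frequency Estimates}

\noindent
From now on $\lambda$ is large, and
$$\omega=\lambda\sqrt{\frac{\rho_1}\kappa},\qquad h=\frac1\omega,\qquad
\theta=\frac{\rho_2\kappa}{\rho_1b},\qquad\beta=\frac\kappa b.$$
Thus \eqref{EQ} means $\theta=1$. We write $P_\vartheta=\Delta+\vartheta\omega^2$ and $P=P_1$, and
use the norms $[u]_j=\sum_{i\leq j}h^i\|\nabla^iu\|$. The trace inequality
$\|u\|_\Gamma^2\leq c\|u\|\|u\|_{H^1}$ gives $\|u\|_\Gamma\leq ch^{-1/2}[u]_1$.

Because $\nu>0$, there is a smooth $\Phi:\R\to[0,1]$, equal to $1$ near $[-1,1]$ and compactly
supported in $\{\xi^2<(1-\nu)^{-1}\}$. Using Fourier series on each edge, we define
$$\Pi u=\chi_0\,\Phi(-\ii h\partial_\sigma)u.$$
This operator is uniformly bounded on $L^2$ and $H^1$. It commutes with the traces of $u$ and
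$\partial_nu$, and is a selfadjoint contraction on $L^2(\Gamma)$. The convolution kernels of
$\Phi(-\ii h\partial_\sigma)$ and $\Phi(-\ii h\partial_\sigma)\partial_\sigma$ have first absolute
moments $O(h)$ and $O(1)$. Hence, for smooth $p$,
\begin{equation}
\label{COMM}
\|(p\Pi-\Pi p)u\|\leq ch\|u\|,\qquad h\|(\Delta\Pi-\Pi\Delta)u\|\leq c[u]_1.
\end{equation}

\subsection*{Scalar waves near an edge}
Given an edge $\Gamma'$, a smooth weight $p(\sigma)\geq0$ and a smooth function $u$, put
$$N(y)=\int_{\Gamma'}p|u|^2\,\d\sigma,\qquad
Q(y)=h^2\int_{\Gamma'}p\big(|u_y|^2+\omega^2|u|^2-J^{-2}|u_\sigma|^2\big)\,\d\sigma,$$
with $u$ evaluated at $(\sigma,y)$. We differentiate, eliminate $u_{yy}$ by \eqref{LAP}, and
integrate by parts in $\sigma$. This gives
\begin{align}
\label{QQ}
Q'&=-2h^2\int pkJ^{-3}|u_\sigma|^2\,\d\sigma+O\Big(h^2\int|u_y|(|Pu|+|\nabla u|)\,\d\sigma\Big),\\
\label{NN}
\tfrac12N''&=2\int p|u_y|^2\,\d\sigma-\omega^2Q+O\Big(\int|u|(|Pu|+|\nabla u|)\,\d\sigma\Big).
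\end{align}
Integrating \eqref{QQ} for $\chi_0u$, with $p=1$ and $\vartheta\omega^2$ in place of $\omega^2$,
we obtain for fixed $\vartheta>0$ the Rellich estimate
\begin{equation}
\label{REL}
h^2\Big|\int_{\Gamma'}\big(|\partial_nu|^2+\vartheta\omega^2|u|^2-|u_\sigma|^2\big)\,\d\sigma\Big|
\leq c[u]_1\big([u]_1+h\|P_\vartheta u\|\big).
\end{equation}

We equip $-\Delta$ with the Neumann condition on the free edges and the Dirichlet condition on
the others. Let $u_j$ be an orthonormal basis of eigenfunctions, with eigenvalues $\omega_j^2$,
and let
$$\E_\omega={\rm span}\{u_j:|\omega_j-\omega|\leq1\}.$$
This space is invariant under $P$. Its elements satisfy $\|Pu\|\leq3\omega\|u\|$ and, by elliptic
regularity, $[u]_j\leq c_j\|u\|$ for all $j$.

The trace bound in the next lemma is due to Tataru \cite{TAT}. The use of a differential
inequality for $N$ follows Hassell and Tao \cite{HT}.

\begin{lemma}
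\label{layer}
Let $u\in\E_\omega$ with $\|u\|=1$. Then $\|u\|_\Gamma\leq ch^{-1/3}$,
$\|\partial_nu\|_\Gamma\leq c\omega$, and
\begin{equation}
\label{UY}
h^2\int_{y<\ell}|u_y|^2\,\d x\leq c\ell,\qquad h^{2/3}\leq\ell\leq y_0/2.
\end{equation}
For $\eps\in(0,1]$ and $\ell=\eps h^{2/3}$, we have $\int_{y<\ell}|u|^2\leq c\eps$, and
$u^\eps=(1-\chi_\ell)u$ satisfies
$$\|u-u^\eps\|\leq c\sqrt\eps,\qquad[u^\eps]_1\leq c_\eps,\qquad h\|Pu^\eps\|\leq c_\eps\omega^{1/3}.$$
\end{lemma}

\begin{proof}
Take $p=1$. Both $Q$ and $Q'$ are bounded in $L^1(0,y_0)$, so $|Q|\leq c$. At $y=0$ this bounds
$\partial_nu$ on the Dirichlet edges. Either boundary condition gives $N'(0)=0$. Multiplying
\eqref{NN} by $\chi_{2\ell}$ and integrating twice by parts, we find
$$\int_{y<\ell}|u_y|^2\,\d x\leq c(\ell^{-2}+\omega^2\ell+\omega),$$
which proves \eqref{UY}. For $\ell=h^{2/3}$ it follows that
$$\sup_{y\leq\ell}N(y)\leq c\ell^{-1}+c\ell\int_{y<\ell}|u_y|^2\,\d x\leq ch^{-2/3}.$$
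This bounds $\|u\|_\Gamma$ and the mass in $\{y<\eps h^{2/3}\}$. The bound on $[u^\eps]_1$ is
clear, and
$$\|Pu^\eps\|\leq3\omega+c_\eps h^{-4/3}+c_\eps h^{-2/3}\|u_y\|_{L^2(y<h^{2/3})}
\leq c_\eps\omega^{4/3}.\qedhere$$
\end{proof}

We call \emph{gliding} a sequence of unit vectors $u\in\E_\omega$, with $\omega\to\infty$, such
that $h\|Pu\|\to0$ and $u\to0$ in $L^2_{\rm loc}(\Omega)$. Along a subsequence, $|u|^2\d x$
converges weakly to a probability measure $\m$ on $\Gamma$.

\begin{lemma}
\label{glide}
A gliding sequence satisfies $\|u-\Pi u\|\to0$ and, in the collar,
$$[hu_y]_1\to0,\qquad\|u+h^2u_{\sigma\sigma}\|\to0,\qquad h^2|u_\sigma|^2\d x\rightharpoonup\m.$$
On each edge, $\m$ is a constant multiple of the arc length.
\end{lemma}

\begin{proof}
All the norms $[u]_j$ are bounded. By interpolation, they tend to zero on $\{y\geq\ell\}$ for each
fixed $\ell>0$. Then \eqref{UY} gives $\|hu_y\|\to0$, and a further interpolation gives
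$[hu_y]_1\to0$. Since $J=1+O(y)$ and $h^2Pu\to0$, formula \eqref{LAP} yields
$u+h^2u_{\sigma\sigma}\to0$. An integration by parts in $\sigma$ identifies the limit of
$h^2|u_\sigma|^2$, and $|1-\Phi(\xi)|\leq c|1-\xi^2|$ gives $u-\Pi u\to0$.

For real smooth $p(\sigma)$, the quantity $h^2\Re\l Pu,\chi_0pu_\sigma\r$ tends to zero. We
integrate it by parts. No boundary term arises, as $u_y\bar u_\sigma=0$ on $\Gamma$, and the terms
containing $hu_y$, $y$ or $\chi_0'$ vanish in the limit. What remains is
$$\int\chi_0p'\big(|u|^2+h^2|u_\sigma|^2\big)\,\d x\to0.$$
Hence $\int p'\,\d\m=0$ for every $p$.
\end{proof}

\subsection*{The stationary plate}
Let $(\varphi,\psi)$ be a solution, smooth on $\overline\Omega$, of
\begin{align}
\label{ONE}
\dv(\nabla\varphi+\psi)+\omega^2\varphi&=f,\\
\label{TWO}
\dv M(\psi)+\theta\omega^2\psi-\beta(\nabla\varphi+\psi)&=g,
\end{align}
subject to the edge conditions with $M(\psi)$ in place of $\mathsf M$. We set
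$$d=\dv\psi,\qquad r=\rot\psi=\partial_1\psi_2-\partial_2\psi_1,$$
$$E=\omega[\varphi]_1,\qquad D=\omega[\psi]_1+[f]_1+[g]_1.$$
The $H^2$-estimates for the Laplace and Lam\'e operators give
\begin{equation}
\label{ELL}
[\nabla\varphi]_1\leq c(E+D),\qquad[\nabla\psi]_1\leq c(D+hE).
\end{equation}
Testing \eqref{TWO} with $\psi$ and using Korn's inequality,
\begin{equation}
\label{EQUI}
\omega^2[\psi]_1^2\leq c\big(|\psi|_*^2+|\l\nabla\varphi,\psi\r|+\|g\|\|\psi\|\big).
\end{equation}
Moreover $\dv M(\psi)=\nabla d+\frac{1-\nu}2(-\partial_2r,\partial_1r)$. So the divergence of
\eqref{TWO}, combined with \eqref{ONE}, reads $P_\theta d+\beta\omega^2\varphi=\beta f+\dv g$.
For $w\in H^2\cap H_0^1$, Green's formula then gives
\begin{equation}
\label{KEY}
\l d,P_\theta w\r+\beta\omega^2\l\varphi,w\r
=\int_\Gamma d\,\partial_n\bar w\,\d\sigma+\beta\l f,w\r-\l g,\nabla w\r.
\end{equation}
Both directions of Theorem \ref{MAIN} rest on this identity. Part (c) of the next lemma is the
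precise sense in which $d$ satisfies a Dirichlet condition on a free edge.

\begin{lemma}
\label{trace}
Let $\Gamma'$ be an edge.
\begin{itemize}
\item[(a)] In case {\rm(H)}, $\|d\|_{\Gamma'}\leq cD$.
\item[(b)] In case {\rm(C)}, $\|d\|_{\Gamma'}^2\leq cD(D+E)$. If $\theta\neq1$, also
$\|d\|_{\Gamma'}\leq c(D+hE)$.
\item[(c)] In cases {\rm(S)} and {\rm(F)}, if $\theta=1$, then
$\|\Pi d\|_{\Gamma'}+\|\Pi r\|_{\Gamma'}\leq c(D+h^{1/2}E)$.
\end{itemize}
\end{lemma}

\begin{proof}
The conditions $M(\psi)n\cdot n=0$ and $M(\psi)n\cdot\tau=0$ are equivalent, respectively, to
\begin{equation}
\label{BC}
d=(1-\nu)\big(\partial_\sigma(\psi\cdot\tau)+k\psi\cdot n\big),\qquad
r=-2\big(\partial_\sigma(\psi\cdot n)-k\psi\cdot\tau\big).
\end{equation}
Since $\|\psi\|_\Gamma\leq ch^{1/2}D$, the first relation proves (a).

For (b), let $\zeta$ be a smooth vector field and $\mathcal L\zeta=\dv M(\zeta)+\theta\omega^2\zeta$.
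Multiplying $\mathcal L\zeta$ by $-\chi_0\bar\zeta_y$ near $\Gamma'$ produces the boundary integrand
$$\Re M(\zeta)n\cdot\partial_n\bar\zeta-\tfrac12M(\zeta):e(\bar\zeta)+\tfrac12\theta\omega^2|\zeta|^2.$$
The first two terms form a quadratic form in $(\partial_n\zeta,\zeta_\sigma)$, which is positive
definite in $\partial_n\zeta$ when $\zeta_\sigma=0$. Therefore
\begin{equation}
\label{RELV}
\|\nabla\zeta\|_{\Gamma'}^2\leq c\|\zeta_\sigma\|_{\Gamma'}^2
+c\omega[\zeta]_1\big(\omega[\zeta]_1+\|\mathcal L\zeta\|\big).
\end{equation}
The choice $\zeta=\psi$ gives the first claim. If $\theta\neq1$, take
$\zeta=\psi-\beta_1h^2\nabla\varphi$ with $\beta_1=\beta/(\theta-1)$. Then
$$\mathcal L\zeta=g+\beta\psi-\beta_1h^2\nabla(f-d),$$
so $\omega[\zeta]_1+\|\mathcal L\zeta\|\leq c(D+hE)$ by \eqref{ELL}. The function
$u=\chi_0\varphi_\sigma$ vanishes on $\Gamma'$, and $[u]_1+h\|Pu\|\leq c(E+D)$ because
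$P\varphi=f-d$. By \eqref{REL}, $h\|\partial_n\varphi_\sigma\|_{\Gamma'}\leq c(E+D)$. As
$\zeta=-\beta_1h^2(\partial_n\varphi)n$ on $\Gamma'$, we get
$\|\zeta_\sigma\|_{\Gamma'}\leq ch(E+D)$. The second claim follows from \eqref{RELV} and the
equality $d=\dv\zeta+\beta_1h^2(f-d)$ on $\Gamma'$.

For (c), we take the rotation of \eqref{TWO}, which eliminates $\varphi$. With
$\vartheta=2/(1-\nu)$ it gives $h\|P_\vartheta r\|\leq cD$. On $\Gamma'$ we have
$\|\partial_\sigma\Pi r\|_{\Gamma'}^2\leq\frac12\vartheta\omega^2\|\Pi r\|_{\Gamma'}^2$. Thus
\eqref{REL} for $\Pi r$, together with \eqref{COMM} and \eqref{ELL}, yields
$$\|\Pi r\|_{\Gamma'}+h\|\Pi\partial_nr\|_{\Gamma'}\leq c(D+hE).$$
The tangential component of \eqref{TWO} on $\Gamma'$ is
$$d_\sigma+\omega^2\psi\cdot\tau=B:=(g+\beta\nabla\varphi+\beta\psi)\cdot\tau-\tfrac{1-\nu}2\partial_nr,$$
and the trace inequality gives $h\|\Pi B\|_{\Gamma'}\leq c(D+h^{1/2}E)$. Applying
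$h^2\Pi\partial_\sigma$ and using \eqref{BC},
$$\Big(\frac1{1-\nu}+h^2\partial_\sigma^2\Big)\Pi d=\Pi(k\psi\cdot n)+h^2\partial_\sigma\Pi B.$$
The right-hand side is $O(D+h^{1/2}E)$ in $L^2(\Gamma')$. The symbol $(1-\nu)^{-1}-\xi^2$ is
bounded away from zero on the support of $\Phi$, so (c) follows.
\end{proof}

\section{Theorem \ref{MAIN} (Necessity)}
\label{Nec}

\noindent
All our lower bounds for $R=R(\lambda)$ come from a single inequality.

\begin{lemma}
\label{test}
Assume \eqref{NEC}. Along a sequence $\omega\to\infty$, let $v$ be smooth functions satisfying the
boundary conditions of $-\Delta$, with $\|v\|=1$, $[v]_1\leq c$ and $v\rightharpoonup0$. Then there
are solutions of \eqref{ONE}--\eqref{TWO} with
\begin{equation}
\label{SIZE}
E\leq cR,\qquad D\leq c(1+\sqrt R+hR),
\end{equation}
such that, for large $\omega$ and all $w\in H^2\cap H_0^1$,
\begin{equation}
\label{LOW}
\begin{aligned}
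\tfrac12\leq{}&hE\|Pv-\beta\omega w\|+cD\big(\|v-hP_\theta w\|+[w]_1\big)\\
&+\Big|\int_\Gamma(\psi\cdot n)\bar v\,\d\sigma\Big|+h\Big|\int_\Gamma d\,\partial_n\bar w\,\d\sigma\Big|.
\end{aligned}
\end{equation}
\end{lemma}

\begin{proof}
Solve \eqref{RES} with $F_1=0$, $F_3=0$, and $F_2$ the projection of $(-\kappa v/\rho_1,0)$ on $H$.
The projection changes this pair by an element of $\NN$ tending to zero. By \eqref{ETA}, the
bending moment is $b_\lambda M(\psi)$, where
$$b_\lambda=b-\int_0^\infty\mu(s)\e^{-\ii\lambda s}\,\d s=b+O(h).$$
Hence $U$ is smooth and solves \eqref{ONE}--\eqref{TWO} with
$$f=v+o(1),\qquad g=(1-b/b_\lambda)\big(\theta\omega^2\psi-\beta(\nabla\varphi+\psi)\big)+o(1),$$
the remainders being small in $H^1$. Clearly $E\leq cR$. By \eqref{ELL} and \eqref{EQUI},
$$D\leq c(1+\omega[\psi]_1+hE+hD)\leq c(1+|\psi|_*+hE+hD).$$
Lemma \ref{memory} now gives \eqref{SIZE}. Testing \eqref{ONE} with $v$,
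$$\l f,v\r=\l\varphi,Pv\r+\l d,v\r-\int_\Gamma(\psi\cdot n)\bar v\,\d\sigma.$$
The left-hand side tends to $1$. Subtracting $h$ times \eqref{KEY} proves \eqref{LOW}.
\end{proof}

We also need waves trapped along a convex edge. They come from the Gaussian beam construction of
Ralston \cite{RAL} (see also \cite{BLR} for general boundary conditions), in the following form.
\emph{Suppose that a billiard trajectory of length $L$ has only transversal reflections and avoids
a compact set $K\subset\overline\Omega$. Then the wave equation, with the boundary conditions of
$-\Delta$, has a sequence of solutions of unit energy, weakly convergent to zero, whose energy in
$K$ tends to zero uniformly for $0\leq t\leq L$.}

\begin{lemma}
\label{exist}
If $\Gamma_0$ is strictly convex, there is a gliding sequence with $\m(\Gamma_0)=1$.
\end{lemma}

\begin{proof}
As observed by Birkhoff \cite{BIR}, a convex $j$-gon of maximal perimeter inscribed in $\Gamma_0$
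is a closed billiard trajectory, and its reflections are transversal. As $j\to\infty$ the
perimeters tend to the length of $\Gamma_0$. Since $\Gamma_0$ contains no segment, the sides
shrink uniformly to zero. So, given a large $L$, one of these trajectories lies in
$\overline\Omega$ and avoids
$K=\{x\in\overline\Omega:{\rm dist}(x,\Gamma_0)\geq1/L\}$.

Let $B=\sqrt{-\Delta}$. After normalization, the time derivatives of the corresponding solutions are
$$U_j(t)=\e^{\ii tB}g_j^++\e^{-\ii tB}g_j^-,\qquad
\|g_j^+\|^2+\|g_j^-\|^2=1,\qquad g_j^\pm\rightharpoonup0.$$
Fix $\phi\in C_c^\infty(0,1)$ of unit $L^2$-norm, and put
$G_j(\omega)=\int\phi(t/L)\e^{-\ii\omega t}U_j(t)\,\d t$. The spectral mass of $g_j^\pm$ escapes
to infinity. Hence, by Plancherel's theorem, as $j\to\infty$,
\begin{gather*}
\int_{|\omega|>L}\|G_j\|^2\,\d\omega\to2\pi L,\qquad
\int_\R\|G_j\|_{L^2(K)}^2\,\d\omega\to0,\\
\int_\R\|(B-|\omega|)G_j\|^2\,\d\omega\leq\frac cL,
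\end{gather*}
with $c$ independent of $L$. For some $j$ and some $|\omega|>L$, the vector $G=G_j(\omega)$ is
therefore nonzero and satisfies
$$\|(B-|\omega|)G\|+\|G\|_{L^2(K)}\leq cL^{-1}\|G\|.$$
Projecting $G$ on $\E_{|\omega|}$ changes it by at most $cL^{-1}\|G\|$. We normalize the
projection and let $L\to\infty$.
\end{proof}

\subsection*{Proof of Theorem \ref{MAIN} (Necessity)}
Let $S(t)$ be exponentially stable. For (i) we argue as in \cite{CP,CDP}. If $z=(0,0,\eta^0)$,
then \eqref{REP} gives
$$\|\Sigma(t)\eta^0\|_\M\leq\|\eta^t\|_\M+\sqrt m\,|\psi(t)|_*\leq c\|S(t)z\|_\H,$$
and \eqref{NEC} follows from Theorem \ref{KNOWN}.

Since $R$ is bounded, so are $E$ and $D$ in Lemma \ref{test}. If $v\in\E_\omega$, Lemma \ref{layer}
shows that the first boundary term in \eqref{LOW} is $O(h^{1/2}h^{-1/3})$, and so tends to zero.

Suppose that (ii) fails. Choose $\omega=\omega_j$, $v=u_j$ and $w=hv^\eps/(\theta-1)$. Then $w$
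vanishes near $\Gamma$. By Lemma \ref{layer}, for fixed $\eps$,
$$Pv=0,\qquad[w]_1\to0,\qquad hP_\theta w-v^\eps=\frac{h^2Pv^\eps}{\theta-1}\to0.$$
In the limit \eqref{LOW} gives $1\leq c\sqrt\eps$, which is false for small $\eps$.

Suppose finally that $\theta=1$ and (iii) fails. By \eqref{ZERO}, $k>0$ almost everywhere on
$\Gamma_0$. Let $v$ be the sequence of Lemma \ref{exist}. Given a smooth $p:\Gamma_0\to[0,1]$ with
compact support in $\{k>0\}$, define near $\Gamma_0$
$$w_0=\frac{\chi_0p}{2k}\,hv_y,\qquad w=\Pi w_0.$$
Both functions vanish on $\Gamma$, because $v$ satisfies the Neumann condition on $\Gamma_0$. By
Lemma \ref{glide}, $[w_0]_1+[w]_1\to0$. Differentiating \eqref{LAP} in $y$, we obtain in the
$L^2$-norm of the collar
$$h^2Pv_y=h^2(Pv)_y-2kJ^{-3}h^2v_{\sigma\sigma}+O(h)=2kv+o(1).$$
Here we used Lemma \ref{glide} and $h^2\|\nabla Pv\|\leq ch\|Pv\|$. Hence
$hPw_0=\chi_0pv+o(1)$. By \eqref{COMM} and $\Pi v-v\to0$, also $hPw=\chi_0pv+o(1)$.

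Estimate \eqref{REL} gives $h\|\partial_nw_0\|_\Gamma\to0$. So, by Lemma \ref{trace}(c),
$$h\Big|\int_\Gamma d\,\partial_n\bar w\,\d\sigma\Big|
\leq\|\Pi d\|_{\Gamma_0}\,h\|\partial_nw_0\|_{\Gamma_0}\to0.$$
Moreover $h\|Pv-\beta\omega w\|\to0$. Passing to the limit in \eqref{LOW},
$$1\leq c\int_{\Gamma_0}(1-p)^2\,\d\m,$$
with $c$ independent of $p$. But $\m$ is the normalized arc length, and $p$ can be taken equal to
$1$ outside a set of arbitrarily small length. This is a contradiction.
\qed

\medskip

For plates with frictional damping in the rotations, lack of exponential stability was studied by
Fern\'andez Sare \cite{FS}, and its link with the wave speeds by Campelo, Almeida J\'unior and
Santos \cite{CAS}. Their negative results concern rectangles, with boundary conditions allowing
separation of variables. The obstruction (iii) cannot be seen there, since the sides are straight.
Nor does it appear for the beam, where Neumann conditions actually shorten the proof of
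stability \cite{CDP}. The effect of unlike boundary conditions on the polynomial decay of weakly
coupled scalar equations is considered in \cite{ACG}.

\section{Theorem \ref{MAIN} (Sufficiency)}
\label{Suf}

\noindent
Tebou \cite{TEB} proved that \eqref{EQ} makes the clamped plate exponentially stable under
frictional damping of the rotations. Rectangles are treated in \cite{CAS} and, with nonlinear
damping, in \cite{BCH}. On a clamped edge the boundary term of \eqref{KEY} is controlled by
Rellich identities, as it is for the beam in \cite{CDP,MRFS}. By the previous section, no argument
which ignores the shape can do the same for a free edge. We use instead test functions vanishing
near that edge.

Throughout the section \eqref{NEC} is assumed. We first remove the memory, by a wave packet
argument in the spirit of \cite{CPSST}.

\begin{lemma}
\label{reduce}
Suppose that, for large $\omega$, all smooth solutions of \eqref{ONE}--\eqref{TWO} satisfy
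$E\leq KD$, where $1\leq K=K(\omega)\leq c\omega$. Then $R\leq cK^2$.
\end{lemma}

\begin{proof}
Let $z$ solve \eqref{RES}. Let $Z_j=(v_j,\zeta_j)$ be an orthonormal basis of $H$ made of
eigenvectors of $\q$, with eigenvalues $\lambda_j^2$. A subscript $j$ on $U,F_1,F_2$ denotes the
coefficient in this basis. By Lemma \ref{memory} and Bessel's inequality for $\q$, the numbers
$$a_j=|F_{2j}|+\lambda_j|F_{1j}|+\lambda\lambda_j^{-1}|(\Psi,\zeta_j)_*|$$
satisfy $\sum a_j^2\leq c\Lambda^2$. Taking $Z=Z_j$ in \eqref{WEAK}, we find
$$\lambda_j|U_j|\leq2a_j\quad\text{if }|\lambda_j-\lambda|>1,\qquad
|\lambda_j^2-\lambda^2||U_j|\leq2a_j\quad\text{if }|\lambda_j-\lambda|\leq1.$$
Let $W=\sum_{|\lambda_j-\lambda|\leq1}U_jZ_j$, so that $\|U-W\|_{H^1}\leq c\Lambda$. In the rest of
the proof, $(\varphi,\psi)$ stands for $W$. It is a smooth solution of \eqref{ONE}--\eqref{TWO},
where $f$ and $g$ are constant multiples of the components of
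$\sum_{|\lambda_j-\lambda|\leq1}(\lambda_j^2-\lambda^2)U_jZ_j$. Consequently
$$[f]_1+[g]_1+|\psi|_*\leq c\Lambda,\qquad\|\psi\|_{H^1}\leq c(\Lambda+hD).$$
By the trace inequality and $hE\leq cD$,
\begin{align*}
|\l\nabla\varphi,\psi\r|&\leq\|\varphi\|\|d\|+\|\varphi\|_\Gamma\|\psi\|_\Gamma\\
&\leq chE\big(D\|\psi\|_{H^1}\big)^{1/2}\leq cD^{3/2}(\Lambda+hD)^{1/2}.
\end{align*}
So \eqref{EQUI} gives $D^2\leq c\Lambda^2+chD^2+cD^{3/2}(\Lambda+hD)^{1/2}$, whence
$D\leq c\Lambda$. It follows that $\|U\|_{H^1}\leq cK\Lambda$.

Testing $\ii\lambda\tilde U+G=F_2$ with $U$ and using \eqref{GEN}, we get
$\|\tilde U\|_H^2\leq c(\|U\|_{H^1}^2+\Lambda^2)$. Altogether $\|z\|_\H\leq cK\Lambda$, and
therefore $\|z\|_\H\leq cK^2\|F\|_\H$.
\end{proof}

\begin{lemma}
\label{packet}
Given a smooth solution of \eqref{ONE}--\eqref{TWO}, let $u$ be the projection of $\omega\varphi$
on $\E_\omega$. Then $h\|Pu\|\leq cD$ and $E\leq c(\|u\|+D)$. For $w\in H^2\cap H_0^1$,
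\begin{equation}
\label{UP}
|\l u,w\r|\leq cD\big([w]_1+h\|P_\theta w\|\big)+ch\Big|\int_\Gamma d\,\partial_n\bar w\,\d\sigma\Big|.
\end{equation}
In particular,
\begin{equation}
\label{UNIV}
E\leq c\big(\omega^{1/3}+|\theta-1|\omega\big)D.
\end{equation}
\end{lemma}

\begin{proof}
From \eqref{ONE},
$(\omega^2-\omega_j^2)\l\varphi,u_j\r=\l f,u_j\r+\l\psi,\nabla u_j\r$. The fields
$\nabla u_j/\omega_j$ with $\omega_j>0$ are orthonormal, so
$$\sum(\omega-\omega_j)^2|\l\omega\varphi,u_j\r|^2\leq2\|f\|^2+2\omega^2\|\psi\|^2\leq2D^2.$$
Thus $\|\omega\varphi-u\|+h\|Pu\|\leq cD$, and \eqref{UP} follows from \eqref{KEY}. Testing
\eqref{ONE} with $\varphi$ gives $E\leq c(\|u\|+D)$. Finally, for a fixed small $\eps$,
Lemma \ref{layer} gives $\|u\|^2\leq2|\l u,u^\eps\r|$. The choice $w=u^\eps$ in \eqref{UP} proves
\eqref{UNIV}.
\end{proof}

\subsection*{Proof of Theorem \ref{MAIN} (Sufficiency)}
Assume (i)--(iii). By Theorem \ref{KNOWN} and Lemmas \ref{axis} and \ref{reduce}, it suffices to
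prove $E\leq cD$ for large $\omega$. If this fails, Lemma \ref{packet} provides solutions with
$$\omega\to\infty,\qquad\|u\|=1,\qquad E\leq c,\qquad D\to0.$$
Taking $w=\phi u$ in \eqref{UP}, with $\phi\in C_c^\infty(\Omega)$, we see that $u$ is a gliding
sequence. We shall show that its measure $\m$ vanishes on every edge $\Gamma'$.

\begin{lemma}
\label{held}
If $\Gamma'$ is not free, then $\m(\Gamma')=0$.
\end{lemma}

\begin{proof}
Let $w=\Pi u$ in the collar of $\Gamma'$, and $w=0$ elsewhere. Then $w\in H^2\cap H_0^1$, and
$[w]_1+h\|Pw\|\leq c$ by \eqref{COMM}. By Lemmas \ref{layer} and \ref{trace}, the boundary term in
\eqref{UP} is at most $c\|\Pi d\|_{\Gamma'}\to0$. So $\l u,w\r\to0$. By Lemma \ref{glide}, this
limit equals $\m(\Gamma')$.
\end{proof}

The next lemma expresses the familiar fact that waves do not glide along a concave boundary
(cf.\ \cite{BLR}). We give a direct proof.

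\begin{lemma}
\label{concave}
If $k<0$ somewhere on $\Gamma'$, then $\m(\Gamma')=0$.
\end{lemma}

\begin{proof}
Suppose not. Choose the weight $p\geq0$ in $N$ and $Q$ to be nonzero and supported in
$\Gamma'\cap\{k<0\}$. By Lemma \ref{glide}, $c_0=-\int pk\,\d\m>0$. The same lemma shows that the
remainder in \eqref{QQ} tends to zero in $L^1(0,y_0)$, and $Q(y_0)\to0$. Hence, uniformly in $y$,
$$Q(y)=2h^2\int_y^{y_0}\!\!\int pkJ^{-3}|u_\sigma|^2\,\d\sigma\,\d y'+o(1).$$
In particular $Q\leq o(1)$ and $Q(0)\to-2c_0$. By Lemma \ref{layer} and an integration by parts in
$\sigma$,
$$h^2\int_0^{\eps h^{2/3}}\!\!\int|u_\sigma|^2\,\d\sigma\,\d y\leq c\sqrt\eps\,[u]_2\leq c\sqrt\eps.$$
So we can fix $\eps$ such that, eventually, $Q\leq-c_0$ on $[0,\eps h^{2/3}]$.

Let $L>1$ be arbitrary. Since $N'(0)=0$, formula \eqref{NN} gives, for large $\omega$,
$$N'(y)\geq-2\omega^2\int_0^yQ(y')\,\d y'-c\omega\geq c_0\eps\omega^{4/3},\qquad
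\eps h^{2/3}\leq y\leq Lh^{2/3}.$$
As $N\geq0$, two integrations yield $\int_0^{y_0}N\,\d y\geq\frac12c_0\eps(L-\eps)^2$. For large $L$
this contradicts $\|u\|=1$.
\end{proof}

Scalar waves can glide along a straight piece of edge. There, however, they spread far enough
from the boundary to be detected by \eqref{UP}.

\begin{lemma}
\label{flat}
If $\Gamma'$ contains a segment, then $\m(\Gamma')=0$.
\end{lemma}

\begin{proof}
Over the segment the coordinates $(\sigma,y)$ are Cartesian. Take a real smooth $p\not\equiv0$
supported in its interior, and regard $v=p\chi_0u$ as a function on the half-plane $y>0$. Then
$\|v\|+h\|Pv\|\leq c$. Let $\hat v(\xi,y)$ be the Fourier transform in $\sigma$. Writing
$|\cdot|_2$ for the norm of $L^2(\d y)$, set
$$q=\big(|\omega^2-\xi^2|+\omega\big)^{1/2},\qquad A=|\hat v|_2+h|\widehat{Pv}|_2.$$
Thus $\int A^2\,\d\xi\leq c$, and $\hat v''\pm q^2\hat v=G$ with $|G|_2\leq\omega A$. Here the plus
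sign is taken when $|\xi|\leq\omega$. We claim that
\begin{equation}
\label{ODE}
\sup_{y>0}\big(|\hat v'|^2+q^2|\hat v|^2\big)\leq c\,\omega qA^2.
\end{equation}
Indeed, $\hat v$ has bounded support in $y$, and $\hat v$ or $\hat v'$ vanishes at $y=0$.
Multiplying the equation by the conjugates of $\hat v$ and $\hat v'$, we get
$$\big||\hat v'|_2^2\mp q^2|\hat v|_2^2\big|\leq\omega A^2,\qquad
\sup_{y>0}\big||\hat v'|^2\pm q^2|\hat v|^2\big|\leq2\omega A|\hat v'|_2.$$
Since $\omega\leq q^2$, the first bound gives $|\hat v'|_2\leq\sqrt2\,qA$ in both cases. With the
upper signs, \eqref{ODE} follows at once. With the lower signs, it follows on adding
$q^2\sup|\hat v|^2\leq2q^2|\hat v|_2|\hat v'|_2\leq\omega qA^2$.

Now define $\tilde v$ through its Fourier transform $(1-\chi_\ell)\hat v$, where $\ell=\eps hq$
depends on $\xi$. By \eqref{ODE} and $\ell^2\geq\eps^2h$,
$$|\chi_\ell\hat v|_2^2\leq c\eps A^2,\qquad
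|\widehat{P\tilde v}|_2\leq\big(\omega+c\ell^{-2}+c(\omega q/\ell)^{1/2}\big)A\leq c_\eps\omega A.$$
Moreover $\tilde v=0$ for $y<\frac12\eps h^{1/2}$. Extended by zero, $\tilde v$ therefore lies in
$H^2(\R^2)$, and
$$\|v-\tilde v\|\leq c\sqrt\eps,\qquad h\|\nabla\tilde v\|+h\|P\tilde v\|\leq c_\eps.$$
The function $w=p\chi_0\tilde v$ has compact support in $\Omega$, with
$[w]_1+h\|Pw\|\leq c_\eps$. By \eqref{UP}, $\l v,\tilde v\r=\l u,w\r\to0$. Hence
$$\int p^2\,\d\m=\lim\|v\|^2\leq c\sqrt\eps.$$
Since $\eps$ is arbitrary and $\m$ is uniform on $\Gamma'$, the lemma is proved.
\end{proof}

Every inner edge has points of negative curvature. By (iii), the outer edge either is not free,
or has a point of negative curvature, or contains a segment. Lemmas \ref{held}, \ref{concave} and
\ref{flat} therefore give $\m(\Gamma)=0$, although $\m$ is a probability measure.
\qed

\section{Theorem \ref{RATE} (Decay Rates)}

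\noindent
The lower bound in (a) uses the Airy expansion of whispering gallery waves (see \cite{BB}). The
coupling shifts their frequencies by more than the error we can afford, so it must be built into
the expansion.

\begin{lemma}
\label{airy}
Assume \eqref{NEC} and \eqref{EQ}, and let $\Gamma_0$ be free with $k>0$. Then
$\omega^{2/3}\leq cR$ along a sequence $\omega\sim2\pi j/|\Gamma_0|$, $j\to\infty$.
\end{lemma}

\begin{proof}
Let $-\alpha$ be the first zero of ${\rm Ai}'$. Near $\Gamma_0$, put
$$\varrho=h^{1/3},\quad\gamma=(2k)^{1/3},\quad Y=\varrho^{-2}\gamma y,\quad
\Theta'(\sigma)=\varrho^{-3}-\tfrac12\varrho^{-1}\alpha\gamma^2+\varrho\,\phi(\sigma).$$
The real smooth periodic function $\phi$, independent of $\varrho$, is chosen below. We restrict
$\omega$ by $\int_{\Gamma_0}\Theta'\,\d\sigma=2\pi j$, so that $\e^{\ii\Theta}$ is periodic. This
is possible for every large $j$.

If $V(\sigma,Y)$ is smooth and of Schwartz class in $Y\geq0$, expanding \eqref{LAP} gives
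\begin{equation}
\label{EXP}
\e^{-\ii\Theta}P(\e^{\ii\Theta}V)=\varrho^{-4}\gamma^2\mathcal AV+2\ii\varrho^{-3}\mathcal DV
+\varrho^{-2}(\mathcal B-2\phi)V+O(\varrho^{-1}),
\end{equation}
with a remainder decaying rapidly in $Y$. Here
\begin{gather*}
\mathcal A=\partial_Y^2+\alpha-Y,\qquad\mathcal D=\partial_\sigma+\frac{\gamma'}\gamma Y\partial_Y,\\
\mathcal B=\gamma^4\big(\alpha Y-\tfrac34Y^2-\tfrac14\alpha^2\big)-k\gamma\partial_Y.
\end{gather*}
With the Neumann condition at $Y=0$, the operator $\mathcal A$ is selfadjoint on $L^2(\R^+)$ with
compact resolvent. Its kernel is spanned by $V_0=\gamma^{1/2}{\rm Ai}(Y-\alpha)$, and its inverse
on the orthogonal complement preserves the Schwartz class. Differentiating $\mathcal AV_0=0$, we
see that $W=\gamma^{-2}\partial_YV_0$ satisfies
$$\gamma^2\mathcal AW=V_0,\qquad W|_{Y=0}=0.$$
We now solve, for real $V_1$ and $V_2$ with the Neumann condition,
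$$\gamma^2\mathcal AV_1=-2\mathcal DV_0,\qquad
\gamma^2\mathcal AV_2=2\mathcal DV_1-(\mathcal B-2\phi)V_0+\beta W.$$
The first equation is solvable because $\int V_0^2\,\d Y$ is proportional to $\gamma$, which gives
$\int V_0\mathcal DV_0\,\d Y=0$. The solvability condition of the second determines $\phi$. Define
$$v=\chi_0\varrho^{-1}\e^{\ii\Theta}(V_0+\ii\varrho V_1+\varrho^2V_2),\qquad w=\chi_0\e^{\ii\Theta}W.$$
The norm $\|v\|$ has a positive limit, and we divide both functions by it. Then Lemma \ref{test}
applies. Since $\d y=\varrho^2\gamma^{-1}\d Y$, expansion \eqref{EXP} yields
$$h\|Pv-\beta\omega w\|\leq c\varrho^2,\qquad
\|v-hPw\|+[w]_1+h\|\partial_nw\|_\Gamma\leq c\varrho,\qquad\|v\|_\Gamma\leq c\varrho^{-1}.$$

It remains to estimate the boundary terms in \eqref{LOW}. By nonstationary phase, $(1-\Pi)v$ and
$(1-\Pi)\partial_nw$ are smaller than any power of $h$ in $L^2(\Gamma)$. Also,
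$\|d\|_\Gamma+\|r\|_\Gamma\leq ch^{-1/2}(D+hE)$ by \eqref{ELL}. Lemma \ref{trace}(c) thus gives
$$h\Big|\int_\Gamma d\,\partial_n\bar w\,\d\sigma\Big|+h\Big|\int_\Gamma r\,\bar v\,\d\sigma\Big|
\leq c\varrho(D+h^{1/2}E).$$
On $\Gamma_0$ we have $v=-\ii hv_\sigma+O(\varrho)$. Integrating by parts and using the second
relation in \eqref{BC}, we obtain the same bound for $\int_\Gamma(\psi\cdot n)\bar v\,\d\sigma$.
Since $h^{1/2}\leq\varrho$, \eqref{LOW} and \eqref{SIZE} lead to
$$1\leq c(\varrho^2E+\varrho D)\leq c\big(\varrho+\varrho\sqrt R+\varrho^2R\big).$$
Hence $\varrho^2R$ is bounded away from zero.
\end{proof}

\begin{lemma}
\label{slow}
Assume \eqref{NEC} and $\theta\neq1$, and let all edges be of type {\rm(C)} or {\rm(H)}. Then
$\omega^2\leq cR$ along a sequence $\omega\sim\omega_j$, $j\to\infty$.
\end{lemma}

\begin{proof}
For large $j$, the equation
$$(\omega^2-\omega_j^2)(\theta\omega^2-\omega_j^2)=\beta\omega^2$$
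has a root $\omega^2=\omega_j^2+O(1)$. Take $v=u_j$ and $w=\omega(\theta\omega^2-\omega_j^2)^{-1}v$.
Both vanish on $\Gamma$, and
$$Pv=\beta\omega w,\qquad hP_\theta w=v,\qquad[w]_1\leq ch,\qquad\|\partial_nw\|_\Gamma\leq c.$$
By Lemmas \ref{trace} and \ref{test},
$$1\leq ch(D+hE)\leq c\big(h+h\sqrt R+h^2R\big).$$
Hence $h^2R$ is bounded away from zero.
\end{proof}

\subsection*{Proof of Theorem \ref{RATE}}
The operator $\A$ is invertible by Lemma \ref{axis}. By \eqref{UNIV} and Lemma \ref{reduce},
$R(\lambda)=O(\lambda^\alpha)$, where now $\alpha=\frac23$ if $\theta=1$ and $\alpha=2$ otherwise.
The upper bounds follow from Theorem \ref{KNOWN}.

Under the additional hypotheses, Lemmas \ref{airy} and \ref{slow} provide frequencies
$\lambda_j\to\infty$ and unit vectors $z_j\in\D(\A)$ with
$$\|(\ii\lambda_j-\A)z_j\|_\H\leq c_1\lambda_j^{-\alpha}.$$
The ratios $\lambda_{j+1}/\lambda_j$ are bounded, by Weyl's law in the second case. For large $j$
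we have $\|\A z_j\|_\H\leq2\lambda_j$, while Duhamel's formula gives
$\|S(t)z_j\|_\H\geq1-c_1t\lambda_j^{-\alpha}$. Given a large $t$, take the first $j$ with
$\lambda_j^\alpha\geq2c_1t$. Then $\lambda_j\leq ct^{1/\alpha}$, and
$$\|S(t)\A^{-1}\|\geq\frac1{4\lambda_j}\geq\frac1{4c}\,t^{-1/\alpha},$$
which is the required lower bound.
\qed

\end{document}
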